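\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title[Total $Q$-curvature and the fundamental group]{The sharp bound for total $Q$-curvature in terms of the fundamental group on open four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete non-compact four-manifold whose scalar curvature and $Q$-curvature are nonnegative, and which is not Ricci-flat. M.~Li proved that $\pi_1(M)$ is finite and $|\pi_1(M)|\int_MQ_g\,d\mu_g\le8\pi^2$. We prove
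$$|\pi_1(M)|^2\int_MQ_g\,d\mu_g\le 8\pi^2,$$
and show that this bound is attained for every value of $|\pi_1(M)|$. Equality holds exactly when $g$ has vanishing isoperimetric ratio and is conformal to a Ricci-flat ALE metric whose group at infinity has order $|\pi_1(M)|^2$. Unless $M$ is covered by a round cylinder, it is orientable and $\pi_1(M)$ has a cyclic subgroup of index at most two.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature limits the size of the fundamental group, and one usually measures this by applying a curvature inequality on the universal cover. In dimension four this can be done with Branson's $Q$-curvature
$$Q_g=\tfrac16\bigl(-\Delta_gR_g-3|\Ric_g|^2+R_g^2\bigr).$$
It transforms by $Q_{e^{2w}g}e^{4w}=P_gw+Q_g$, where
$$P_gw=\Delta_g^2w-\Div\bigl[(\tfrac23R_gg-2\Ric_g)(\nabla w)\bigr]$$
is the Paneitz operator. On a closed four-manifold with $Q_g>0$ and $R_g>0$, the theorems of Chang-Gursky-Yang \cite{CGY} and Gursky \cite{Gur} give $|\pi_1(M)|\int_MQ_g\,d\mu_g\le16\pi^2$; see \cite{JLW}. Both $\Sp^4$ and $\mathbb{RP}^4$ attain this bound.

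By an \emph{open} manifold we mean a complete, connected, non-compact one. Chang-Qing-Yang \cite{CQY} bounded the total $Q$-curvature by $8\pi^2$ for complete conformal metrics on $\R^4$ with $R_g\ge0$ and $Q_g\in L^1$. Recently Li \cite{Li} considered arbitrary open four-manifolds with $Q_g\ge0$ and $R_g\ge0$ that are not Ricci-flat. He proved that $\pi_1(M)$ is finite and
\begin{equation}\label{eq:Li}
|\pi_1(M)|\int_MQ_g\,d\mu_g\le8\pi^2 .
\end{equation}
He also showed that equality holds precisely for conformally Euclidean metrics on $\R^4$ whose isoperimetric ratio
$$I_g(M)=\inf_{\Omega\Subset M}\Vol_g(\partial\Omega)^{4/3}/\Vol_g(\Omega)$$
vanishes. Thus \eqref{eq:Li} is strict whenever $\pi_1(M)\ne1$. In this paper we find the best bound for each order of the fundamental group. We begin with the examples.

\begin{theorem}\label{thm:examples}
For every integer $n\ge1$ there is an open four-manifold with $Q_g>0$, $R_g>0$, $\pi_1(M)\cong\Z_n$ and $\int_MQ_g\,d\mu_g=8\pi^2/n^2$.
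\end{theorem}

Call a finite subgroup $\Gamma\subset SO(4)$ \emph{spherical} if it acts freely on $\Sp^3$. A Ricci-flat open four-manifold with Euclidean volume growth is ALE, that is, asymptotic to $\R^4/\Gamma$ for a spherical group $\Gamma$ \cite{BKN,CN}. We call $\Gamma$ its \emph{group at infinity}. Our main theorem says that the examples above are extremal.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be an open four-manifold with $Q_g\ge0$ and $R_g\ge0$ that is not Ricci-flat. Then
\begin{equation}\label{eq:main}
|\pi_1(M)|^2\int_MQ_g\,d\mu_g\le8\pi^2 .
\end{equation}
Equality holds if and only if $I_g(M)=0$ and $g$ is conformal to a Ricci-flat ALE metric whose group at infinity has order $|\pi_1(M)|^2$.
\end{theorem}

For instance, $M$ is simply connected as soon as $\int_MQ_g\,d\mu_g>2\pi^2$. This threshold is optimal, whereas \eqref{eq:Li} gives $4\pi^2$.

We deduce \eqref{eq:main} from a statement that also covers $Q_g\equiv0$ and part of the Ricci-flat case. Let $Y(M,[g])$ be the infimum of $\int(6|\nabla f|^2+R_gf^2)/\|f\|_{4}^2$ over nonzero $f\in C_c^\infty(M)$. Its value for the round sphere is $Y_0=8\sqrt6\,\pi$.

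\begin{theorem}\label{thm:group}
Let $(M,g)$ be an open four-manifold with $Q_g\ge0$ and $R_g\ge0$ whose universal cover is not a round cylinder $\R\times\Sp^3$. If $g$ is Ricci-flat, assume that it has Euclidean volume growth. Then $M$ is orientable, $\pi_1(M)$ is a finite group with a cyclic subgroup of index at most two, and
$$|\pi_1(M)|\;Y(M,[g])\le Y_0 .$$
\end{theorem}

The manifolds $\R\times\Sp^3/\Gamma$ show that the cylinder must be excluded.

It is useful to compare these results with what is known for $\Ric\ge0$ and Euclidean volume growth. There P.~Li \cite{PLi} and Anderson \cite{An2} bounded $|\pi_1(M)|$ by the inverse of the asymptotic volume ratio; this is the analogue of \eqref{eq:Li}. In dimension four, Huang-Huang \cite{HH}, building on Bru\`e-Pigati-Semola \cite{BPS}, showed that $\pi_1(M)$ is a quotient of a spherical group. It is observed in \cite{Two} that a Ricci-flat ALE four-manifold is simply connected if $|\Gamma|$ is prime. Our argument shows that $|\pi_1(M)|^2$ always divides $|\Gamma|$.

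The square comes from topology and not from the universal cover. We find a neck $\Sp^3/\Gamma$ that bounds a compact part of $M$ and carries all of $\pi_1(M)$. Its fundamental class then vanishes in $H_3(\pi_1(M))$, which forces $|\Gamma|\ge|\pi_1(M)|^2$. This is related to the classical fact that the boundary of a rational homology four-ball has first homology of square order \cite{CG}; here, however, nothing is assumed about $b_2(M)$. Most of the work is in producing the neck, since the hypotheses give no direct control of the Weyl tensor.

The paper is organized as follows. Section \ref{sec:ex} proves Theorem \ref{thm:examples}, and Section \ref{sec:hom} contains the homological lemma. Section \ref{sec:lim} studies limits of metrics with a Sobolev inequality and small $L^2$ Ricci curvature. In Section \ref{sec:neck} we use these limits to find the neck in a complete manifold with $\Ric\in L^2$. Section \ref{sec:complete} recalls the results of \cite{Li} that we need and shows that $[g]$ contains such a metric. Section \ref{sec:iso} treats the isoperimetric ratio, and Section \ref{sec:proof} finishes the proofs and lists what remains open.

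\section{Open four-manifolds attaining the bound}\label{sec:ex}

The underlying manifolds are the cyclic quotients of Gibbons-Hawking spaces studied by \c{S}uvaina \cite{Suv} and Wright \cite{Wri}. The conformal factor is built from the solution of $\Delta\phi=8$ used by Biquard-Hein \cite{BH}.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $p_1,\dots,p_n\in\R^3$ be the vertices of a regular $n$-gon centered at $0$, with $p_1=0$ if $n=1$. Put $V=\frac12\sum|x-p_j|^{-1}$. The Gibbons-Hawking metric
$$h=V|dx|^2+V^{-1}\eta^2,\qquad d\eta=*dV,$$
is a Ricci-flat ALE metric on a simply connected manifold, with group at infinity $\Z_n$. For $n\ge2$, lift the rotation of the polygon to an isometry that turns the circle fibers over the axis through $2\pi/n$. This gives a free $\Z_n$-action. The quotient $M$ has $\pi_1(M)=\Z_n$, and its group at infinity has order $n^2$.

The function $\phi=2\sum|x-p_j|$ is smooth on $M$ and satisfies $\Delta_h\phi=8$. Set $q=|\nabla\phi|^2$ and $H=\nabla^2\phi-2h$. The Cauchy-Schwarz inequality gives
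$$q\le\frac{8n^2}{\sum|x-p_j|^{-1}}\le4\phi .$$
Since $\sum p_j=0$, we have $q-4\phi=O(|x|^{-1})$, and its Euclidean gradient is $O(|x|^{-2})$. Hence for some $K$,
$$|H(\nabla\phi,\nabla\phi)|=\tfrac12|\langle\nabla(q-4\phi),\nabla\phi\rangle|\le K/(1+\phi).$$

Let $\Phi=\phi+c$ with $c\ge1$, and put $w=-\frac12\log\Phi$ and $g=e^{2w}h$. Then $\Delta w=-4/\Phi+q/(2\Phi^2)$, and Bochner's formula gives $\Delta q=32+2|H|^2$. It follows that
\begin{align*}
R_g&=\frac{3(16\Phi-3q)}{2\Phi}>0,\\
\Phi^4\Delta^2w&=3(4\Phi-q)^2+\Phi^2|H|^2-4\Phi H(\nabla\phi,\nabla\phi)\ge48c^2-4Kc .
\end{align*}
So $Q_g=e^{-4w}\Delta^2w>0$ for large $c$. In terms of the ALE radius $r$ we have $\phi\sim r^2$. Thus $g$ is complete and $\partial_r\Delta w\sim4r^{-3}$. The divergence theorem gives $\int Q_g\,d\mu_g=4\cdot2\pi^2/n^2$.
\end{proof}

\section{A homological lemma}\label{sec:hom}

\begin{lemma}\label{lem:hom}
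Let $\Gamma$ be a spherical group, $N=\Sp^3/\Gamma$, and $\varphi:\Gamma\to\Pi$ a surjective homomorphism. Suppose that the induced map $N\to B\Pi$ sends $[N]$ to zero in $H_3(\Pi;\Z)$. Then:
\begin{enumerate}
\item $|\Pi|$ divides the exponent of $H_1(\ker\varphi;\Z)$. In particular, $|\Pi|^2$ divides $|\Gamma|$.
\item $\Pi$ has a cyclic subgroup of index at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N'=\Sp^3/\ker\varphi$. The spectral sequence $E^2_{pq}=H_p(\Pi;H_q(N'))$ of the covering $N'\to N$ gives a filtration
$$F_0\subset F_1\subset F_2\subset F_3=H_3(N)=\Z,\qquad F_p/F_{p-1}=E^\infty_{p,3-p}.$$
Here $F_0$ is the image of $H_3(N')$, so $F_0=|\Pi|\Z$. Since $H_2(N')=0$, we have $F_1=F_0$. The quotient $F_3/F_2$ is the image of $H_3(N)$ in $H_3(\Pi)$, which is zero by assumption. Therefore $\Z/|\Pi|\cong E^\infty_{2,1}$ is a subquotient of $H_2(\Pi;H_1(N'))$. That group is annihilated by the exponent of $H_1(N')$.

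(2) The Sylow subgroups of a spherical group are cyclic or generalized quaternion. So the odd Sylow subgroups of $\Pi$ are cyclic, and $\dim H^1(K;\F_2)\le2$ for every subgroup $K\subset\Gamma$.

Suppose that a Sylow $2$-subgroup $P\subset\Pi$ is not cyclic. Then $\Gamma_1=\varphi^{-1}(P)$ maps onto $P$, and $P$ maps onto $W=\Z_2^2$. By the transfer, the fundamental class of $N_1=\Sp^3/\Gamma_1$ vanishes in $H_3(P)$, hence in $H_3(W)$. With $\F_2$ coefficients, all of $H^1(N_1)$ is pulled back from $W$. So all triple products of classes of degree one vanish, and by Poincar\'e duality so do all double products.

These double products span $H^2(W)=\F_2^3$, so the map $H^2(W)\to H^2(\Gamma_1)=H^2(N_1)$ is zero. The five-term exact sequence now gives $\dim H^1(K;\F_2)\ge3$ for $K=\ker(\Gamma_1\to W)$, a contradiction. Thus all Sylow subgroups of $\Pi$ are cyclic.

Finally, $\Gamma$ is conjugate in $O(4)$ to a subgroup of $U(2)$; see \cite[\S4]{Sco}. So $\Pi$ is a central extension of a quotient of a finite subgroup of $SO(3)$. This quotient has cyclic Sylow subgroups, so it is cyclic or dihedral, and it has a cyclic subgroup of index at most two. The preimage of that subgroup in $\Pi$ is abelian with cyclic Sylow subgroups, hence cyclic.
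\end{proof}

\section{Limits of metrics with small Ricci energy}\label{sec:lim}

Manifolds in this section are four-dimensional and need not be complete. We call $N$ \emph{$S$-Sobolev} if $\|f\|_4^2\le S\|\nabla f\|_2^2$ for all $f\in C_c^\infty(N)$. Let $\ell(x)$ be the supremum of the radii of relatively compact balls centered at $x$, and put
$$\theta(x,r)=\frac{|B(x,r)|}{\frac12\pi^2r^4}.$$
The Sobolev inequality implies $\theta(x,r)\ge c(S)>0$ for $r\le\ell(x)$.

Fix $S$. A \emph{null sequence} is a sequence of pointed $S$-Sobolev manifolds $(N_i,g_i)$ with $\|\Ric_{g_i}\|_2\to0$. All limits in $i$ are taken along a fixed nonprincipal ultrafilter. A point $x=[x_i]$ of the metric ultralimit is \emph{interior} if $\lim\ell(x_i)>0$.

\subsection{Regions of small curvature}
We use the local Ricci flow of Lee-Lee \cite[Theorem 1.1]{LL}, from which Huang-Peng \cite[Corollary 1.2]{HP} removed the volume hypothesis. Their entropy bound gives a Sobolev inequality by \cite[(2.1)]{HP}. After shrinking the ball and the time interval, the result reads as follows.

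\begin{theorem}[\cite{LL,HP}]\label{thm:RF}
There is $S'=S'(S)$ such that for each $a>0$ there are $\eps_0,\sigma,T,C>0$ with the following property. Suppose that $(N,g)$ is $S$-Sobolev, $\ell(x)\ge1$ and $\int_{B(x,1)}|\Rm|^2\le\eps_0$. Then there is a Ricci flow $g(t)$, $0\le t\le T$, with $g(0)=g$ on a neighborhood of $B=B_g(x,\sigma)$, which satisfies on $B$
$$|\Rm|\le\frac at,\quad \operatorname{inj}\ge\frac{\sqrt t}{C},\quad\|\Rm\|_{L^2(B)}\le a,\quad C^{-1}d_t^2\le d_0\le Cd_t^{1/2},$$
and $\|f\|_4^2\le S'\int(|\nabla f|^2+f^2)$ for $f\in C_c^\infty(B)$ at each time.
\end{theorem}

Fix $a$ small in terms of $S'$, and let
$$\rho(x)=\sup\Bigl\{r\le\ell(x):\int_{B(x,r)}|\Rm|^2\le\eps_0\Bigr\}.$$

\begin{lemma}\label{lem:small}
In a null sequence, let $x=[x_i]$ satisfy $\lim\rho(x_i)>0$. Then $x$ has a neighborhood which is a smooth Ricci-flat manifold $(V,g_\infty)$. There are embeddings $\phi_i:V\to N_i$, whose images contain balls of a fixed radius about $x_i$, such that:
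\begin{enumerate}
\item $[\phi_i(y)]=y$ for $y\in V$, and the pulled back distances converge uniformly;
\item $\phi_i^*g_i$ and its inverse converge to $g_\infty$ and its inverse in $L^q$ for all $q<\infty$;
\item the measures $\phi_i^*(|\Rm_{g_i}|^2d\mu_{g_i})$ converge weakly to $|\Rm_{g_\infty}|^2d\mu_{g_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\rho(x_i)>1$ and apply Theorem \ref{thm:RF}. Put $\delta=\|\Ric_{g_i}\|_2$. Constants are independent of $i$, and we shrink $B$ and $T$ finitely many times.

Since $|\Rm|\le a/t$, a function $\chi$ with bounded $g(T)$-gradient satisfies $|\nabla\chi|^2_{g(t)}\le Ct^{-1/2}$. Let $\chi$ be such a cutoff. For $A=\Ric$ and $A=\Rm$ we have $\partial_tA=\Delta A+\Rm*A$. The Sobolev inequality and $\|\Rm\|_2\le a$ absorb the cubic term, and give
$$\frac d{dt}\int\chi^{2m}|A|^2+\frac12\int\chi^{2m}|\nabla A|^2\le C_mt^{-1/2}\int\chi^{2m-2}|A|^2 .$$
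By H\"older's inequality the right side is at most $C_mt^{-1/2}(\int\chi^{2m}|A|^2)^{1-1/m}$; compare \cite[Lemma 3.2]{HP}. Integrating in time, we obtain on a smaller ball, for every $m$,
\begin{equation}\label{eq:energy}
\|\Ric(t)\|_2^2+\int_0^t\|\nabla\Ric\|_2^2\le C_m(\delta^2+t^m),\qquad\int_0^T\|\Rm\|_4^2\le C.
\end{equation}
At time $s$ the flow has bounded geometry at scale $\sqrt s$. The parabolic mean value inequality therefore gives
\begin{equation}\label{eq:mv}
|\Ric|^2(y,s)\le Cs^{-3}\int_{s/2}^s\int_{B_s(y,c\sqrt s)}|\Ric|^2 .
\end{equation}
We now compare $g(0)$ with $g(t)$ when $e=\delta+t$ is small.

\emph{Distances.} A minimizing $g(s)$-geodesic is covered by $Cs^{-1/2}$ balls of radius $c\sqrt s$ with bounded overlap. By \eqref{eq:energy}, \eqref{eq:mv} and the Cauchy-Schwarz inequality, the integral of $|\Ric|$ along it is at most $Cs^{-3/4}$. Hence $|d_t-d_0|\le Ct^{1/4}$.

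\emph{Metrics.} Let $\Lambda=\int_0^t|\Ric|\,ds$, so that $e^{-2\Lambda}g(t)\le g(0)\le e^{2\Lambda}g(t)$. For $s\le t$ we have $\|\Ric(s)\|_2\le Ce$ and $|\Ric(s)|\le Ce/s$. The second bound gives $d\mu_{g(t)}\le(t/s)\,d\mu_{g(s)}$. For $p\ge2$ it follows that
$$\|\Lambda\|_{L^p(g(t))}\le Ce\int_0^ts^{-1+1/p}\,ds\le Cep .$$
Expanding the exponential, we see that $\int(\exp(q\Lambda)-1)\,d\mu_{g(t)}\to0$ as $e\to0$, for each $q$.

\emph{Curvature.} Let $\zeta$ be a bounded compactly supported function with bounded $g(T)$-gradient. We have $\partial_t\Rm=\nabla^2\Ric+\Rm*\Ric$, and the divergence of $\Rm$ is a combination of components of $\nabla\Ric$. One integration by parts gives
$$\Bigl|\frac d{ds}\int\zeta|\Rm|^2\Bigr|\le C\Bigl(\|\nabla\Ric\|_2^2+s^{-1/4}\|\nabla\Ric\|_2+\|\Ric\|_2\|\Rm\|_4^2\Bigr).$$
By \eqref{eq:energy}, $\int\zeta|\Rm|^2$ changes by at most $Ce$ on $[0,t]$.

By Hamilton's compactness theorem there are embeddings $\phi_i$ such that $\phi_i^*g_i(t)$ converges smoothly to a flow $g_\infty(t)$ for $0<t\le T$. In the limit $\delta=0$. So \eqref{eq:energy} and interior parabolic estimates show that $\Ric_{g_\infty(t)}$ and all its derivatives are $O(t^m)$ for every $m$. Hence $g_\infty(t)$ converges smoothly, as $t\to0$, to a Ricci-flat metric $g_\infty$. The lemma follows from the three comparisons on letting first $i\to\infty$ and then $t\to0$.
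\end{proof}

\subsection{Ricci-flat orbifolds}
Our orbifolds have isolated singularities, modeled on $\R^4/\Gamma$ with $\Gamma$ spherical. We call $|\Gamma|$ the order of the point. For $v>0$, let $\mathcal O_v$ be the class of complete connected Ricci-flat four-orbifolds in which every ball has $\theta\ge v$.

These orbifolds are noncollapsed $\mathrm{RCD}(0,4)$ spaces \cite{GKMS}. So $\theta(x,r)$ is nonincreasing in $r$, volume is continuous under Gromov-Hausdorff convergence, and a limit space with constant $\theta(x,\cdot)$ is a metric cone \cite{DG}.

\begin{proposition}\label{prop:orb}
If a sequence in $\mathcal O_v$ converges to a metric cone, then the cone is $\R^4/\Gamma$ with $\Gamma$ spherical, and the convergence is smooth away from the vertex. In particular, the asymptotic volume ratio of a member of $\mathcal O_v$ is the inverse of an integer.
\end{proposition}

\begin{proof}
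Assume first that the orbifolds are orientable, and let $r_{\Rm}$ be the curvature radius. We use Bamler's extension \cite[Theorem 1.6]{Bam} of the Cheeger-Naber theorem \cite{CN}. It says that an orientable Ricci-flat singular space which has mild singularities of codimension greater than three, and is tame and regular at all scales, satisfies
\begin{equation}\label{eq:Bam}
|\{r_{\Rm}<sr\}\cap B(x,r)|\le Cs^{7/2}r^4\qquad(0<s<1).
\end{equation}
The hypotheses hold in $\mathcal O_v$ with constants depending only on $v$:
\begin{itemize}
\item The singular set is discrete, and minimizing geodesics between smooth points avoid it. So the singularities are mild and of codimension four.
\item Regularity means that $\theta(x,r)>1-\eps$ implies $r_{\Rm}(x)\ge cr$. Singular points have density at most $1/2$, so this is Anderson's theorem \cite{An1}.
\item Tameness consists of two-sided volume bounds, estimates for the harmonic replacements of distance functions, Cheeger-Colding cutoff functions, and a Gaussian heat kernel bound. These follow from the Laplacian comparison and the Sobolev inequality exactly as on manifolds with $\Ric\ge0$.
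\end{itemize}

By \eqref{eq:Bam}, the set of points of the cone at which $r_{\Rm}\to0$ has dimension at most $1/2$. By regularity and volume convergence, it is the set of points of density less than one, so it is invariant under dilations. Hence it contains at most the vertex. The cross-section is then a smooth connected Einstein three-manifold with Einstein constant $2$, that is, $\Sp^3/\Gamma$.

It remains to see that every $X\in\mathcal O_v$ is orientable. Otherwise its orientation cover lies in $\mathcal O_v$ and carries a free involution, because the links of singular points are orientable. Blowing down gives an orientation-reversing isometry of some $\Sp^3/\Gamma$, and such an isometry has a fixed point. So the involution moves some smooth point by much less than its injectivity radius. It then fixes the midpoint of the short geodesic from that point to its image, a contradiction.
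\end{proof}

Call $(y,s)$ a \emph{$\delta$-neck of order $k$} if $4s<\ell(y)$ and the following hold:
\begin{itemize}
\item $s^{-1}B(y,4s)$ is $\delta$-close, in the pointed Gromov-Hausdorff sense, to the ball of radius $4$ about the vertex of some $\R^4/\Gamma$ with $\Gamma$ spherical of order $k$;
\item $\int_{\{s/4<d(y,\cdot)<4s\}}|\Rm|^2<\delta$ and $\theta(y,s)<2$.
\end{itemize}
Put $\theta_k=(k+\frac12)^{-1}$.

\begin{lemma}\label{lem:lambda}
Given $k\ge2$ and $\delta>0$, there is $\lambda>0$ with the following property. If $X\in\mathcal O_{1/k}$ and $\theta(y,2\lambda)\le\theta_{k-1}$, then $\{\frac18\le d(y,\cdot)\le16\}$ contains no singular point, and $(y,s)$ is a $\frac\delta2$-neck of order $k$ for all $s\in[1,2]$.
\end{lemma}

\begin{proof}
Otherwise take a limit of counterexamples with $\lambda\to0$. It satisfies $1/k\le\theta(y,r)\le\theta_{k-1}$ for all $r$. By Proposition \ref{prop:orb}, applied to a tangent cone at $y$, the density at $y$ is the inverse of an integer. So it equals $1/k$. Then $\theta(y,\cdot)$ is constant and the limit is a cone. Proposition \ref{prop:orb} now gives a contradiction.
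\end{proof}

\subsection{Compactness}
The induction on the volume ratio below follows the pattern of \cite{AC} and \cite[\S8]{CN}, where the Ricci curvature is bounded pointwise.

\begin{theorem}\label{thm:compact}
Every interior point $x=[x_i]$ of a null sequence has a neighborhood which is a Ricci-flat orbifold. If $x$ is smooth, then $\lim\rho(x_i)>0$. If $x$ is singular, then $\lim_{r\to0}\lim_i|B(x_i,r)|=0$.
\end{theorem}

Together with Lemma \ref{lem:small}, this implies that volumes converge. By the Hopf-Rinow theorem, closed balls about $x$ of radius less than $\lim\ell(x_i)$ are compact.

\begin{proof}
Call $x$ \emph{good} if the conclusion holds at $x$. Let $F$ be a function on the $N_i$ which is locally bounded below by positive constants on each of them. Say that $F$ is \emph{bounded below near $x$} if there is $c>0$ such that $F\ge c$ on $B(x_i,c)$ for almost all $i$.

If this fails, the usual point-picking argument gives $y_i$ and $A_i\to\infty$ with
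$$[y_i]=x,\qquad F(y_i)\to0,\qquad F\ge\tfrac12F(y_i)\ \text{ on }B(y_i,A_iF(y_i)).$$
Rescaling distances by $F(y_i)^{-1}$ gives a new null sequence, based at $y_i$, in which $\ell(y_i)\to\infty$. We call it the \emph{$F$-blow-up}.

Let $r_k(y)=\sup\{r\le\ell(y):\theta(y,s)>\theta_k\text{ for all }s<r\}$. For large $k$ we have $r_k=\ell$. So it suffices to prove the following by induction on $k$.
\begin{quote}
$(P_k)$: In every null sequence, an interior point near which $r_k$ is bounded below is good.
\end{quote}

Let $k=1$. If $\rho$ is bounded below near $x$, then Lemma \ref{lem:small} applies. If not, the same lemma shows that the $\rho$-blow-up converges to a smooth member of $\mathcal O_{2/3}$. By Proposition \ref{prop:orb} this is $\R^4$. Then $\int_{B(y_i,2)}|\Rm|^2\to0$ by Lemma \ref{lem:small}(3), which contradicts $\rho(y_i)=1$.

Let $k\ge2$ and assume $(P_{k-1})$. Fix $\delta=\delta(k,S)<\eps_0$ small, and take $\lambda$ from Lemma \ref{lem:lambda}. Let $\tau(y)$ be the supremum of all $r\le\ell(y)/5$ such that, for every $s\le r$,
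\begin{equation}\label{eq:alt}
r_{k-1}(y)\ge\lambda s\quad\text{or}\quad(y,s)\text{ is a $\delta$-neck of order }k.
\end{equation}
Since $\tau\ge\min\{\ell/5,r_{k-1}/\lambda\}$, point-picking applies to $\tau$.

\emph{Step 1: if $\tau$ is bounded below near $x$, then $x$ is good.}
By $(P_{k-1})$ we may assume that $x=[y_i]$ with $r_{k-1}(y_i)\to0$. Then for every small fixed $s$, the pair $(y_i,s)$ is a $\delta$-neck for almost all $i$. Hence Lemma \ref{lem:small} applies at every point of a punctured ball about $x$, and this punctured ball is smooth and Ricci-flat.

The $\eps$-regularity theorem for Einstein metrics gives $|\Rm|\le C\delta^{1/2}d(x,\cdot)^{-2}$. So for small $\delta$, each dyadic annulus is smoothly close, after scaling, to an annulus in a flat cone of order $k$. As in \cite[\S8]{CN}, these annuli fit together to $\Sp^3/\Gamma\times(0,1]$. The Chern-Gauss-Bonnet formula between two cross-sections has bounded boundary terms, so $\int|\Rm|^2<\infty$ near $x$.

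By the removable singularity theorem for Einstein metrics of finite energy \cite[Theorem 5.1]{BKN}, $x$ is an orbifold point, and its order is $k$. The volume statement follows from $\theta(y_i,s)<2$.

\emph{Step 2: if $r_k$ is bounded below near $x$, then so is $\tau$.}
Otherwise consider the $\tau$-blow-up. By Step 1 its limit $X$ is a complete Ricci-flat orbifold, and $X\in\mathcal O_{\theta_k}$. Proposition \ref{prop:orb} gives $X\in\mathcal O_{1/k}$.

As $\tau(y_i)=1$, there is $s_i\in[1,2]$ for which both alternatives in \eqref{eq:alt} fail at $y_i$. In particular $r_{k-1}(y_i)<2\lambda$. Let $y=[y_i]$. We claim that $\theta(y,2\lambda)\le\theta_{k-1}$. If $\lim r_{k-1}(y_i)>0$, this follows from volume convergence and monotonicity in $X$. If $r_{k-1}(y_i)\to0$, then the proof of Step 1 shows that $y$ has order $k$, and the claim again holds.

By Lemma \ref{lem:lambda}, $(y,\lim s_i)$ is a $\frac\delta2$-neck whose annulus is smooth. By Lemma \ref{lem:small} and volume convergence, $(y_i,s_i)$ is a $\delta$-neck for almost all $i$. This contradicts the choice of $s_i$, and proves $(P_k)$.
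\end{proof}

\begin{corollary}\label{cor:morrey}
There are $\eps,C>0$, depending only on $S$, with the following property. If $N$ is $S$-Sobolev, $\|\Ric\|_2\le\eps$ and $r\le\ell(x)$, then every locally Lipschitz function $f$ satisfies
$$\osc_{B(x,r)}f\le Cr^{1/2}\|\nabla f\|_{L^8(B(x,r))}.$$
\end{corollary}

\begin{proof}
Let $m(B)$ denote a median of $f$ on $B$. Let $B=B(y,s)$ with $2s\le\ell(y)$, and let $B'\subset B$ be a ball of radius at least $s/2$. We claim that
\begin{equation}\label{eq:median}
|m(B)-m(B')|\le Cs^{1/2}\|\nabla f\|_{L^8(B)} .
\end{equation}
If not, we get a null sequence with $s=1$, $|m(B_i)-m(B_i')|=1$ and $\|\nabla f_i\|_{L^8(B_i)}\to0$. In each chart of Lemma \ref{lem:small}, $\nabla(f_i\circ\phi_i)\to0$ in $L^6$, so the oscillation of $f_i$ tends to zero locally. The smooth part of the limit ball is connected and has full volume. Hence the two medians have the same limit, a contradiction.

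Given $z\in B(x,r)$, put $s_j=\frac r2(\frac34)^j$. Let $z_j$ be the point at distance $\min\{d(x,z),r-2s_j\}$ from $x$ on a minimizing geodesic to $z$. Consecutive balls $B(z_j,s_j)$ and $B(z_{j+1},s_{j+1})$ both contain $B(z_{j+1},s_j/2)$, and these balls shrink to $z$. Summing \eqref{eq:median} over $j$ proves the corollary.
\end{proof}

\section{Necks at infinity}\label{sec:neck}

In this section $(M,h)$ is an open $S$-Sobolev four-manifold with $\Ric\in L^2$. Fix $o\in M$. Given $x_i\to\infty$, rescale so that $d(o,x_i)=1$, and write $r=d(o,\cdot)$ and $t=\log r$.

Removing balls about $o$ whose radii tend to zero slowly gives a null sequence. So the part $\{r>0\}$ of the ultralimit is a Ricci-flat orbifold. Let $A_i(a)\subset M$ be the component of $\{|t|<a\}$ that contains $x_i$, and define $A(a)$ in the limit in the same way.

\begin{proposition}\label{prop:neck}
For every $L>0$ there are $x_i\to\infty$ and a spherical group $\Gamma$ such that $A(L)$ is the flat annulus $\{e^{-L}<r<e^L\}$ in $\R^4/\Gamma$, and $r$ is the distance to the vertex.
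\end{proposition}

\begin{proof}
The metric $\bar h=r^{-2}h$ and the functional
$$\mu(\zeta)=\int r^{-3}\langle\nabla r,\nabla\zeta\rangle\,d\mu_h$$
are scale invariant. We first record three properties of an arbitrary blow-down.

First, closed $\bar h$-balls in the limit are compact. Hence, far out in $M$, a $\bar h$-ball of given radius contains a bounded number of $1$-separated points.

Second, $\mu(\zeta_i)\to\mu(\zeta)$ whenever $\zeta_i\to\zeta$ are uniformly Lipschitz and supported in $\bar h$-balls of bounded radius about $x_i$. Indeed, in the charts of Lemma \ref{lem:small} the gradients of $\zeta_i$ converge weakly. Those of $r$ converge strongly, because $|\nabla r|=1$ a.e.\ both before and after passing to the limit. Small balls about singular points contribute little.

Third, $\Delta r\le3/r$ in the limit, since minimizing geodesics from smooth points to $o$ avoid the singular points. So in the limit $\mu$ is a nonnegative measure.

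Now work in $M$ without rescaling. Let $\{z_j\}$ be a maximal $1$-separated subset of $\{r\ge1\}$ for $\bar h$, and put $b=L+5$. Normalize the functions $(b+1-d_{\bar h}(z_j,\cdot))_+$ to get a partition of unity $\{\zeta_j\}$ on $\{r\ge1\}$. For large $j$ the $\zeta_j$ are uniformly Lipschitz for $\bar h$, and $\zeta_j\ge c>0$ on $B_{\bar h}(z_j,b)$. We claim that $\liminf_j\mu(\zeta_j)\le0$.

Suppose instead that $\mu(\zeta_j)\ge c'>0$ for large $j$. Let $f_T=f_T(t)$ vanish for $t\le0$ and for $t\ge T+1$, equal $1$ on $[1,T]$, and be linear in between. Then $\mu(f_T)=\int r^{-4}f_T'\le C$, independently of $T$.

Let $n_T$ be the number of $j$ with $t(z_j)\le T-b-1$. These indices contribute at least $c'n_T-C$ to $\mu(f_T)=\sum_j\mu(f_T\zeta_j)$. Any other contributing $z_j$ has $|t(z_j)-T|\le b+2$. Following a geodesic towards $o$, we see that it lies within bounded $\bar h$-distance of one of the first $n_T$ points. So there are at most $Cn_T$ such indices. By the second and third properties, each of them contributes at least $-o(1)$ as $T\to\infty$. Thus $C\ge(c'-o(1))n_T$, which is absurd since $n_T\to\infty$. This proves the claim.

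Take for $x_i$ a subsequence of the $z_j$ that realizes the lower limit. In the limit $\mu=0$ on $B_{\bar h}(x,b)$. There $r^{-2}$ is harmonic, so $r$ is smooth in orbifold charts. Since $|\nabla r|=1$, this ball contains no singular point. Bochner's formula and $\Delta r=3/r$ give $\nabla^2r^2=2h$.

Hence $\bar h$ is locally the product of $dt^2$ and a three-dimensional metric of curvature one. By Myers' theorem the level set of $t$ through $x$ closes up within distance $\pi$, so this component is $\Sp^3/\Gamma$. Its flow under $\nabla t$ for $|t|\le L$ stays in $B_{\bar h}(x,b)$ and gives the annulus.
\end{proof}

\begin{theorem}\label{thm:neck}
Suppose in addition that $\pi_1(M)$ has finite order $n$ and that the universal cover $\widetilde M$ has one end. Then $M$ is orientable and $\pi_1(M)$ has a cyclic subgroup of index at most two. For $L\ge L_0(S)$, the group in Proposition \ref{prop:neck} has order divisible by $n^2$.

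If $h$ is also scalar-flat, then there are smooth bounded domains $\Omega_j$, leaving every compact set, with $\limsup_jY(\Omega_j,[h])\le Y_0/n$.
\end{theorem}

\begin{proof}
Let $L\ge5$, take $i$ large, and write $A_i=A_i(1)$. For $a<L$ the sets $A_i(a)$ converge to $A(a)$.

\emph{Step 1: the neck cuts off the end.}
Define a continuous map $M\to\R/\Z$ by $(1+t)/2$ on $A_i$ and by $0$ elsewhere. Since $\pi_1(M)$ is finite, it lifts to $F:M\to\R$ with $F=(1+t)/2$ on $A_i$. Outside $A_i$, the function $F$ takes only the values $0$ and $1$.

The sets $U_-=\{F<1\}$ and $U_+=\{F>0\}$ are open and connected, and $U_-\cap U_+=A_i$. Following minimizing geodesics towards $o$, we see that $F=0$ on $\{t\le-1\}$ and $F=1$ on $A_i(L)\cap\{t\ge1\}$.

As $M$ has one end, one of $U_\pm$ is relatively compact. If it were $U_+$, the Sobolev inequality for $F$ would give $e^{2L}|\Gamma|^{-1/2}\le CS|\Gamma|^{-1}$, which is false for $L\ge L_0(S)$. So $U_-$ is relatively compact.

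\emph{Step 2: the neck carries $\pi_1(M)$.}
For large $i$, the set $U_-$ contains loops that generate $\pi_1(M)$, so its preimage in $\widetilde M$ is connected. The preimage of $U_+$ has compact complement, and all its components are unbounded. It is therefore connected, because $\widetilde M$ has one end. Since $H_1(\widetilde M)=0$, the Mayer-Vietoris sequence shows that the preimage of $A_i$ is connected. Thus $\pi_1(A_i)\to\pi_1(M)$ is onto.

The transition maps between the charts $\phi_i$ of Lemma \ref{lem:small} are embeddings that are locally uniformly close to the identity, so they preserve the orientation of $A(L)$. Hence $A_i$ is orientable, and so is $M$.

\emph{Step 3: the cross-section bounds.}
By Lemma \ref{lem:small} there are $\sigma>0$ and $\eps_i\to0$ such that $B(y,s)$ is contractible in $B(y,2s)$ whenever $y\in A_i(4)$ and $\eps_i\le s\le\sigma$. The usual induction over the skeleta of fine triangulations \cite{Pet} now gives continuous approximations
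$$\Psi:A_i(2)\to A(3),\qquad\Phi:A(3)\to A_i(4)$$
of the Gromov-Hausdorff convergence, such that $\Phi\circ\Psi$ is homotopic to the inclusion $A_i(2)\subset A_i(4)$.

The annulus $A(3)$ deformation retracts to $N=\Sp^3/\Gamma$. So this inclusion factors, up to homotopy, through $f=\Phi|_N$. By Step 2, $f_*:\Gamma\to\pi_1(M)$ is onto.

Let $\Sigma\subset A_i$ be the boundary of a smooth compact domain $K$ with $\{F=0\}\subset K\subset U_-$. Then $[\Sigma]=m\,f_*[N]$ in $H_3(A_i(4);\Z)$ for some integer $m$. A path crossing $A_i(4)$ from the inside to the outside has intersection number $\pm1$ with $\Sigma$, so $m=\pm1$. Since $\Sigma=\partial K$, we get $f_*[N]=0$ in $H_3(M;\Z)$, and hence in $H_3(\pi_1(M);\Z)$. Lemma \ref{lem:hom} now gives the assertions about $\pi_1(M)$ and $|\Gamma|$.

\emph{Step 4: the Yamabe constant.}
Given $\eps>0$, choose a radial function $\xi\in C_c^\infty(\R^4\setminus\{0\})$ with Yamabe quotient at most $Y_0+\eps$. Take $L\ge L_0(S)$ so large that its support lies in $\{|t|<L\}$. Extend $\xi(r)$ from $A_i(L)$ by zero. Since $R_h=0$, $|\nabla r|=1$ and volumes converge, its Yamabe quotient tends to at most
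\begin{equation}\label{eq:test}
(Y_0+\eps)|\Gamma|^{-1/2}\le(Y_0+\eps)/n .
\end{equation}
The supports leave every compact set, so letting $\eps\to0$ gives the domains $\Omega_j$.
\end{proof}

\section{A complete scalar-flat conformal metric}\label{sec:complete}

In this section $(M,g)$ is an open four-manifold with $Q_g\ge0$ and $R_g>0$. Write $Y=Y(M,[g])$ and $L_g=-6\Delta_g+R_g$. Let $G_p$ be the minimal positive Green function of $L_g$ with pole $p$, and let $\mathring\Ric$ denote the trace-free Ricci tensor. We use the following results of Li.

\begin{proposition}[\cite{Li}]\label{prop:Li}
\begin{enumerate}
\item $\pi_1(M)$ is finite. If $M$ has more than one end, then $Q_g\equiv0$ and $M$ is the product of a line and a closed Einstein three-manifold.
\item $Y>0$, $G_p\to0$ at infinity, and $\Vol_g\{G_p\ge s\}\le(Ys)^{-2}$.
\item The number $\kappa=16\pi^2-\frac12\int|\Ric_{G_p^2g}|_g^2\,d\mu_g$ does not depend on $p$, and
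$$\int_MQ_g\,d\mu_g+\frac{Y^2}{48}\le\kappa\le\frac{Y^2}{24}.$$
\item $\sup_{s>0}\int_{\{s\le G_p\le es\}}(R_g^2+|\nabla\log G_p|^4)\,d\mu_g<\infty$.
\item Let $f\in C_c^{2,\alpha}(M)$ be nonnegative and nonzero, and let $u$ be the minimal positive solution of $L_gu=f$. Then
$$\kappa=\frac1{24}\int\frac{f^2}{u^2}\,d\mu_g-\frac12\int|\mathring\Ric_{u^2g}|_g^2\,d\mu_g.$$
\end{enumerate}
\end{proposition}

In \cite{Li}, (1) is in Theorems 1.2 and 3.3, and (2) is Proposition 7.3 and Lemma 7.4. Items (3) and (5) are Proposition 7.6 and Theorems 8.1 and 8.3. Item (4) is in Theorem 5.3 and the proof of Proposition 7.6.

Fix $o\in M$ and let $p_j\to\infty$. By the Harnack inequality, a subsequence of $G_{p_j}/G_{p_j}(o)$ converges to a function $U$. By (3) and Fatou's lemma,
\begin{equation}\label{eq:U}
U>0,\qquad L_gU=0,\qquad\int_M|\Ric_{U^2g}|_g^2\,d\mu_g<\infty .
\end{equation}
The metric $U^2g$ is scalar-flat and $S$-Sobolev with $S=6/Y$. To apply Section \ref{sec:neck} we need its completeness.

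\begin{theorem}\label{thm:complete}
If $M$ has one end and $U$ satisfies \eqref{eq:U}, then $U^2g$ is complete.
\end{theorem}

\begin{proof}
Put $G=G_o$ and
$$h=G^2g,\qquad w=-\log G,\qquad M_T=\{w>T\},\qquad v=U/G,\qquad\beta=v^{-1/2}.$$
Unless stated otherwise, we use the metric $h$ on $M\setminus\{o\}$. It is scalar-flat and $S$-Sobolev. The function $v$ is harmonic, and $U^2g=v^2h$. The trace-free tensors $E=\Ric_h$ and $\hat E=\Ric_{v^2h}$ lie in $L^2$.

\emph{Step 1: the geometry of $h$ at infinity.}
Let $Z=-\Delta w=|\nabla w|^2+\frac16R_ge^{2w}$. Proposition \ref{prop:Li}(2) and (4) give
\begin{equation}\label{eq:slab}
|M_T|\le Ce^{-2T},\qquad\int_{\{T<w<T+1\}}Z^2\le C .
\end{equation}
So the cutoffs $\eta_j=\min\{1,(2-w/j)_+\}$ satisfy $\|\nabla\eta_j\|_4\to0$. Using them and truncation, we see that the Sobolev inequality holds for every locally Lipschitz function that vanishes outside $M_0$ and has gradient in $L^2$.

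By \eqref{eq:slab}, a relatively compact ball inside $M_T$ has radius at most $Ce^{-T/2}$. It follows that $\ell(x)\to0$ as $x\to\infty$. Indeed, if $\ell(x_i)\ge\delta$, then for suitable $T$ the $x_i$ lie within $\delta/4$ of the compact set $\{w=T\}$, and a subsequence stays in a relatively compact ball.

Put $W_x=B(x,\ell(x))$. This ball is not relatively compact, and $\ell\le2\ell(x)$ on it. So $W_x\subset M_T$ for any given $T$, once $x$ is far enough out. Since $\|E\|_{L^2(M_T)}\to0$, Corollary \ref{cor:morrey} gives, for such $x$,
\begin{equation}\label{eq:Wx}
\osc_{W_x}f\le C\ell(x)^{1/2}\|\nabla f\|_{L^8(W_x)} .
\end{equation}

Minimality of $G$ gives $G\le CU$ on $M_0$, so $\beta$ is bounded there. If $v$ were bounded on $M_0$, then $U$ would tend to zero at infinity, against the maximum principle. Since $M$ has one end, the set of limit values of $\beta$ at infinity is therefore an interval $[0,\beta_*]$.

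\emph{Step 2: $\nabla\beta\in L^q(M_1)$ for every $q<\infty$.}
The function $\psi=|\nabla\beta|$ is the one in Colding's monotonicity formula \cite{Col}. Put $D=\hat E-E$. The conformal change of the Ricci tensor and the contracted Bianchi identities of the two metrics give
$$\nabla^2\beta^2=2\psi^2h+\tfrac12\beta^2D,\qquad\Div D=4\beta^{-1}\hat E(\nabla\beta).$$
Hence
$$\nabla\psi^2=\tfrac12\beta D(\nabla\beta),\qquad\Delta\psi^2=2\hat E(\nabla\beta,\nabla\beta)+\tfrac18\beta^2|D|^2 .$$
The first identity gives $|\nabla\psi|\le\frac14\beta|D|$. So $\psi\in L^4(M_1)$ by the Sobolev inequality of Step 1. The second then gives $-\Delta\psi\le|\hat E|\psi$ weakly.

We apply the Brezis-Kato argument. Let $\psi_m=\min\{\psi,m\}$, and let $\chi$ vanish outside $M_T$ and equal $1$ on $M_{T+1}$. Test the inequality with $\chi^2\eta_j^2\psi\psi_m^{2a}$. The terms containing $\nabla\eta_j$ disappear as $j\to\infty$, because $\psi\in L^4$. We obtain
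$$\|\chi\psi\psi_m^a\|_4^2\le C_a\|\hat E\|_{L^2(M_T)}\|\chi\psi\psi_m^a\|_4^2+C_a\int|\nabla\chi|^2\psi^{2a+2}.$$
For large $T$ the first term on the right is absorbed. Letting $m\to\infty$ gives $\psi\in L^{4a+4}(M_1)$ for every $a$.

\emph{Step 3: a limiting mass.}
Fix a smooth nonincreasing function $\xi$ with $\xi=1$ on $(-\infty,\frac12]$, $\xi=0$ on $[3,\infty)$ and $\xi'\le-\frac14$ on $[1,2]$. We claim that for $\chi\in C_c^\infty(0,\infty)$ the limit
\begin{equation}\label{eq:mass}
\mathfrak m(\chi)=\lim_{K\to\infty}\frac1K\int\chi(\beta)\,|\xi'(w/K)|\,Z^2
\end{equation}
exists.

Let $\zeta$ be $\chi(\beta)$ times a fixed cutoff that vanishes outside $M_1$ and equals $1$ on $M_2$. Since $\Delta\beta=3\psi^2/\beta$, both $\nabla\zeta$ and $\Delta\zeta$ lie in every $L^q$. By \eqref{eq:slab}, $Z\in L^q(M_1)$ for $q<2$. Also $P_hw=Q_ge^{4w}+\frac12|E|^2$ is integrable.

Multiply $P_hw=\Delta^2w+2\Div(E(\nabla w))$ by $\zeta\,\xi(w/K)$ and integrate by parts. This gives
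$$\int\zeta\xi\,P_hw=\frac1K\int\zeta\xi'Z^2-\int\xi\bigl(Z\Delta\zeta+2E(\nabla\zeta,\nabla w)\bigr)+\mathcal R,$$
where $\xi$ and $\xi'$ are evaluated at $w/K$, and
$$|\mathcal R|\le C\int_{\{K/2<w<3K\}}\Bigl(\frac{|\nabla\zeta|Z^{3/2}}K+\frac{Z^2}{K^2}+\frac{|E|Z}K\Bigr)=O(K^{-1/2}).$$
The left side and the second integral on the right converge by dominated convergence. This proves the claim.

\emph{Step 4: $\beta_*=0$.}
The idea, which goes back to the proof of \cite[Theorem 8.3]{Li}, is that a region of small mass must have finite $g$-diameter.

Suppose that $\beta_*>0$. Choose $J$ functions $0\le\chi_j\le1$ with disjoint supports in $(0,\beta_*)$, each equal to $1$ on an interval. By \eqref{eq:slab}, $\sum_j\mathfrak m(\chi_j)\le C$ with $C$ independent of $J$. So one of them, say $\chi$, has $\mathfrak m(\chi)\le C/J$. Put
$$m_k=\int_{\{k<w<k+1\}}\chi(\beta)|\nabla w|^4 .$$
Summing \eqref{eq:mass} over dyadic values of $K$ gives
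\begin{equation}\label{eq:cesaro}
\limsup_{K\to\infty}\frac1K\sum_{k=1}^Km_k\le\frac{C_1}J,
\end{equation}
with $C_1$ independent of $J$.

Suppose that $\chi=1$ on $[c-2\sigma,c+2\sigma]$. For $k\ge1$ let
$$I_k=\{s:|s-c|\le\sigma+\sigma/k\},\qquad a_k=|M_k\cap\{\beta\in I_k\}| .$$
Let $\gamma_k$ equal $1$ on $I_{k+1}$, vanish outside $I_k$, and satisfy $|\gamma_k'|\le Ck^2$. The Sobolev inequality for $\gamma_k(\beta)\min\{1,(w-k)_+\}$ and H\"older's inequality give
$$a_{k+1}^{1/2}\le2S\bigl(m_k^{1/2}+Ck^4\|\psi\|_{L^4(M_k)}^2\bigr)a_k^{1/2}.$$
By Step 2 and \eqref{eq:slab}, $\|\psi\|_{L^4(M_k)}$ decays exponentially. Hence $a_{k+1}\le8S^2(m_k+o(1))a_k$. If $J$ is large, \eqref{eq:cesaro} and the inequality of arithmetic and geometric means give $a_k\le Ce^{-9k}$. Therefore
$$e^w\in L^8\bigl(M_1\cap\{|\beta-c|\le\sigma\}\bigr).$$

Since $c\in(0,\beta_*)$, there are points $x$ arbitrarily far out with $|\beta(x)-c|<\sigma/2$. For such $x$, \eqref{eq:Wx} and Step 2 give $|\beta-c|\le\sigma$ on $W_x$. Now apply \eqref{eq:Wx} to $f=d_g(o,\cdot)$, which satisfies $|\nabla f|\le e^w$. We find that $W_x$ is bounded in the complete metric $g$. So $W_x$ is relatively compact, a contradiction.

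\emph{Step 5: completeness.}
We now know that $\beta\to0$ at infinity, so $\inf_{W_x}\beta=0$. By \eqref{eq:Wx} and Step 2, $\beta(x)\le C\ell(x)^{1/2}$ far out; that is, $v\ge c/\ell$. The function $\ell$ is $1$-Lipschitz and tends to zero along every divergent path. Hence $\int v\,ds_h=\infty$ along every such path.
\end{proof}

\section{The isoperimetric ratio in a Ricci-flat conformal class}\label{sec:iso}

The next proposition adapts arguments that are known on $\R^4$; see \cite{CQY,Wan}.

\begin{proposition}\label{prop:iso}
Let $(M,h)$ be Ricci-flat ALE with group $\Gamma$ at infinity. Let $g=e^{2w}h$ satisfy $Q_g\ge0$, $R_g\ge0$ and
$$\int_MQ_g\,d\mu_g=\frac{8\pi^2(1-\alpha)}{|\Gamma|}\qquad\text{with }\alpha\ge0.$$
Then $I_g(M)=0$ if and only if $\alpha=0$.
\end{proposition}

\begin{proof}
We work with $h$. Put $Z=-\Delta w\ge|\nabla w|^2$ and $\nu=Q_g\,d\mu_g$, so that $-\Delta Z=\nu$. For a cutoff $\chi$,
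$$\int\chi^2Z=2\int\chi\langle\nabla\chi,\nabla w\rangle\le\frac12\int\chi^2Z+2\int|\nabla\chi|^2 .$$
So $\int_{B(x,s)}Z\le Cs^2$ for all balls. By the Riesz decomposition and the Liouville theorem, $Z=\int\mathcal G(\cdot,y)\,d\nu(y)$, where $\mathcal G$ is the Green function of $-\Delta$. It satisfies $\mathcal G\le Cd^{-2}$, and $\mathcal G(\cdot,y)\sim|\Gamma|/(4\pi^2r^2)$ in terms of the ALE radius $r$. Dominated convergence gives
$$\int_{\{r\le s\}}Z=\Bigl(\frac{2\pi^2(1-\alpha)}{|\Gamma|}+o(1)\Bigr)s^2 .$$
Let $c_k$ be the mean of $w$ on $T_k=\{2^k<r<2^{k+1}\}$. The divergence theorem then yields $c_{k+1}-c_k\to-(1-\alpha)\log2$. So the numbers $v_k=16^ke^{4c_k}$ satisfy
\begin{equation}\label{eq:vk}
v_{k+1}/v_k\to16^\alpha .
\end{equation}

Let $B=B(x,s)$, and let $w_B$ be the mean of $w$ on $B$. On $2B$, write $w$ as the Dirichlet potential of $Z$ plus a harmonic function. The potential is nonnegative and has bounded mean. The harmonic part has bounded oscillation on $B$, because its Dirichlet energy is at most $Cs^2$. Inserting the formula for $Z$, we get for $y\in B$
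$$-C\le w(y)-w_B\le C+C\int_{2B}\log^+\frac s{d(y,z)}\,d\nu(z).$$
By Jensen's inequality,
\begin{equation}\label{eq:A1}
\int_Be^{4w}\le Cs^4\inf_Be^{4w}
\end{equation}
whenever $\nu(2B)$ is small. This covers all balls far out with $s\le r(x)/8$. With the Poincar\'e inequality, it follows that $\Vol_g(T_k)$ is comparable to $v_k$, and that $T_k$ contains a coordinate sphere of $g$-area at most $Cv_k^{3/4}$.

If $\alpha=0$, then \eqref{eq:vk} gives $v_k/\sum_{j<k}v_j\to0$. These spheres show that $I_g(M)=0$.

If $\alpha>0$, then $\sum_{j\le k}v_j\le Cv_k$. So \eqref{eq:A1} holds also for large balls about a fixed point, and hence for all balls. Let $\Omega$ be a smooth bounded domain. Each of its points is the center of a ball $B$, of some radius $s$, with $|B\cap\Omega|=\frac12|B|$. The relative isoperimetric inequality of $h$ and \eqref{eq:A1} give
$$\Vol_g(5B)^{3/4}\le Cs^3\inf_Be^{3w}\le C\Vol_g(\partial\Omega\cap B).$$
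Summing over a Vitali subfamily gives $\Vol_g(\Omega)^{3/4}\le C\Vol_g(\partial\Omega)$. So $I_g(M)>0$.
\end{proof}

\section{Proof of the main theorem and further discussions}\label{sec:proof}

If $Q_g\ge0$ and $R_g\ge0$, then either $g$ is Ricci-flat or $R_g>0$, by the strong maximum principle \cite[Lemma 3.1]{Li}. Write $n=|\pi_1(M)|$ and $Y=Y(M,[g])$.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Suppose that $g$ is Ricci-flat with Euclidean volume growth. Then it satisfies the Sobolev inequality, $n$ is finite \cite{PLi,An2}, and $\widetilde M$ has one end by the Cheeger-Gromoll theorem. So Theorem \ref{thm:neck} applies with $h=g$.

Suppose that $R_g>0$. Then $n$ is finite by Proposition \ref{prop:Li}(1). The same statement, applied to $\widetilde M$, shows that $\widetilde M$ has one end, as it is not a round cylinder. Take $U$ as in \eqref{eq:U}. By Theorem \ref{thm:complete}, Theorem \ref{thm:neck} applies with $h=U^2g$.

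In both cases $Y\le Y(\Omega_j,[g])$ for all $j$, so $nY\le Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $R_g>0$, and we may assume $Q_g\not\equiv0$. Then $\widetilde M$ is not a cylinder. By Proposition \ref{prop:Li}(3) and Theorem \ref{thm:group},
\begin{equation}\label{eq:chain}
\int_MQ_g\,d\mu_g\le\kappa-\frac{Y^2}{48}\le\frac{Y^2}{48}\le\frac{Y_0^2}{48n^2}=\frac{8\pi^2}{n^2}.
\end{equation}
This proves \eqref{eq:main}.

Suppose that equality holds. If $n=1$, the conclusion is the equality case of \cite[Theorem 1.2]{Li}. So let $n\ge2$. By \eqref{eq:chain},
$$Y=Y_0/n<Y_0,\qquad\kappa=Y^2/24 .$$
The domains $\Omega_j$ of Theorem \ref{thm:neck} satisfy $Y_j:=Y(\Omega_j,[g])\to Y$. Since $Y_j<Y_0$ for large $j$, the Dirichlet Yamabe problem on $\Omega_j$ has a positive minimizer $v_j$, with
$$L_gv_j=Y_jv_j^3,\qquad\int_{\Omega_j}v_j^4\,d\mu_g=1 .$$
Extend $f_j=Y_jv_j^3$ by zero, and let $u_j$ be the minimal positive solution of $L_gu_j=f_j$. This choice of source is the one in \cite[Theorem 8.1]{Li}; what we add is that its support escapes to infinity. The maximum principle gives $u_j\ge v_j$, so Proposition \ref{prop:Li}(5) yields
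$$\frac12\int|\mathring\Ric_{u_j^2g}|_g^2\,d\mu_g\le\frac{Y_j^2}{24}-\kappa\longrightarrow0 .$$

As $\Omega_j$ leaves every compact set, a subsequence of $u_j/u_j(o)$ converges smoothly on compact sets to a positive solution of $L_gU=0$. The metric $h=U^2g$ is Ricci-flat, and it is complete by Theorem \ref{thm:complete}. It satisfies the Sobolev inequality, so it has Euclidean volume growth and is ALE, with some group $\Gamma$ at infinity.

The necks of $h$ in Proposition \ref{prop:neck} have group $\Gamma$. So Theorem \ref{thm:neck} gives $|\Gamma|\ge n^2$, while \eqref{eq:test} gives $Y_0/n=Y\le Y_0|\Gamma|^{-1/2}$. Hence $|\Gamma|=n^2$. Proposition \ref{prop:iso} with $\alpha=0$ now gives $I_g(M)=0$.

Conversely, suppose that $I_g(M)=0$ and that $g$ is conformal to a Ricci-flat ALE metric with $|\Gamma|=n^2$. By \eqref{eq:main}, Proposition \ref{prop:iso} applies, and it gives $\alpha=0$. So equality holds.
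\end{proof}

Three questions are not settled here.

First, we do not know whether the index two in Theorem \ref{thm:group} can occur. All our examples have cyclic fundamental group. Lemma \ref{lem:hom} cannot decide this, because the binary dihedral group of order $36$ maps onto $S_3$ and satisfies its hypothesis.

Second, Theorem \ref{thm:main} reduces the extremal metrics to Ricci-flat ALE spaces with $|\Gamma|=|\pi_1(M)|^2$, but it does not list these spaces. By Lemma \ref{lem:hom}(1), the universal cover of such a space has cyclic group at infinity, of order $|\pi_1(M)|$. The conjecture of Bando-Kasue-Nakajima \cite{BKN} predicts that this cover is a Gibbons-Hawking space. See \cite{Two} for recent work on the case of order two.

Third, our method says nothing about Ricci-flat four-manifolds without Euclidean volume growth. These have $Y=0$, and their fundamental groups can be infinite.

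\end{document}
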